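\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title[Coverings by discs with no center]{Translative coverings by convex discs with no center of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two lower bounds for the density of a covering of the plane by translates of a convex disc $K$. The density is at least the ratio of the area of $K$ to that of its largest centrally symmetric subset. It is also at least the density of the thinnest double lattice covering by $K$. The first bound gives the Bambah--Rogers conjecture up to the factor $2\pi/\sqrt{27}$ for all discs, and gives it exactly when the largest symmetric subset is a hexagon. We also show that Dowker's concavity theorem fails for centrally symmetric polygons in an asymmetric disc.
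\end{abstract}

\maketitle

A {\em convex disc} is a compact convex subset of the plane with nonempty interior. We write $|K|$ for the area of a disc $K$. Let $\vartheta_T(K)$ be the least density of a covering of the plane by translates of $K$, and let $\vartheta_L(K)$ be the least density when the translation vectors form a lattice. See \cite{BMP, PA, Rogers} for background. In the corresponding packing problem, lattices are known to be optimal. The covering statement
\begin{equation}\label{eq: conj}
\vartheta_T(K)=\vartheta_L(K) \quad \text{for every convex disc } K
\end{equation}
is a conjecture going back to Bambah and Rogers \cite{BR}; see \cite[Chapter 1]{BMP}.

Let $s_{2k}(K)$ be the largest area of a centrally symmetric convex polygon in $K$ with at most $2k$ sides. F\'ary \cite{Fary} showed that
\begin{equation}\label{eq: Fary}
\vartheta_L(K)=\frac{|K|}{s_6(K)}\leq \frac32 .
\end{equation}
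L.~Fejes T\'oth \cite{FT} showed that $\vartheta_T(K)$ is at least $|K|$ divided by the largest area of an arbitrary hexagon in $K$. Together with a theorem of Dowker \cite{Dowker}, this proves \eqref{eq: conj} for centrally symmetric discs. A second bound, due to Bambah, Rogers and Zassenhaus \cite{BRZ}, replaces the hexagon by twice the largest triangle in $K$. Neither bound accounts for the loss caused by asymmetry; for a triangle, neither gives more than $\vartheta_T\geq1$. The conjecture was proved for triangles by Januszewski \cite{Jan} in 2010. Sriamorn and Xue \cite{SX} extended this to the quarter-convex discs, which include all quadrilaterals. Their method uses staircase polygons and needs two adjacent straight sides.

In this paper we give a bound which applies to every disc and does account for asymmetry. Let $s(K)$ be the largest area of a centrally symmetric convex subset of $K$, with any center. The subset attaining it is the {\em symmetric kernel} of $K$ \cite{FR}, and $s(K)/|K|$ is the Kovner--Besicovitch measure of symmetry \cite{Bes}.

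\begin{thm}\label{thm: main}
For every convex disc $K$,
\[
\vartheta_T(K)\ \geq\ \frac{|K|}{s(K)}\ \geq\ \frac{|K-K|}{4|K|}.
\]
\end{thm}

\begin{cor}\label{cor: factor}
For every convex disc $K$,
\[
\vartheta_T(K)\ \leq\ \vartheta_L(K)\ \leq\ \frac{2\pi}{\sqrt{27}}\,\vartheta_T(K).
\]
If the symmetric kernel of $K$ is a hexagon or a parallelogram, then $\vartheta_T(K)=\vartheta_L(K)$.
\end{cor}

Both inequalities of Theorem \ref{thm: main} are equalities for a triangle, so it contains Januszewski's theorem. The factor $2\pi/\sqrt{27}=1.209\ldots$ improves the factor $3/2$ given by \eqref{eq: Fary}.

A {\em double lattice covering} consists of the translates of $K$ by a lattice, together with the translates of a point reflection of $K$ by the same lattice. Let $\vartheta_{L^*}(K)$ be the least density of such a covering. If double lattices are allowed in the comparison, no factor is lost.

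\begin{thm}\label{thm: double}
For every convex disc $K$ we have $\vartheta_T(K)\geq\vartheta_{L^*}(K)$.
\end{thm}

We do not prove \eqref{eq: conj} in general. Our last result locates the remaining difficulty. A covering by translates can be shrunk to a dissection into convex cells. These cells have at most six sides on average, and their sides are matched by translations. The proof of Fejes T\'oth uses only the first of these facts, and the proof of Theorem \ref{thm: main} uses only the second. Part (ii) below shows that the two facts together are still not enough.

\begin{thm}\label{thm: six}
\begin{enumerate}
\item[(i)] Consider a periodic side-to-side tiling of the plane by convex hexagons, three at each vertex. If each hexagon lies in a translate of $K$, then their mean area is at most $s_6(K)$.
\item[(ii)] There is a convex polygon $K$ with $s_4(K)+s_8(K)>2s_6(K)$.
\end{enumerate}
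\end{thm}

\medskip

Here is an outline of the arguments. For Theorem \ref{thm: main} we build a polygon $L$ from half of the sides of the symmetric kernel. The sides close up because the kernel has maximal area. Minkowski's inequality then bounds the area of each cell by its mixed area with $-L$. After summing over the cells, the matching of sides lets us replace $-L$ by $L$, and the mixed area of a cell with $L$ is at most $s(K)$. This is done in \S\ref{sec: main}, and examples follow in \S\ref{sec: examples}.

For Theorem \ref{thm: double} we pass to the triangulation dual to the cells, as in \cite{BRZ}. We estimate the two triangles along each edge together, rather than one triangle at a time. Theorem \ref{thm: six}(i) is proved by averaging corresponding vertices of the cells. For (ii) we move one vertex of a symmetric octagon outward. This enlarges a parallelogram to first order, but does not enlarge any symmetric hexagon to first order.

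\section{General remarks}\label{sec: general}

The {\em mixed area} of convex discs $A,B$ is defined by
\[
|aA+bB|=a^2|A|+2ab\,V(A,B)+b^2|B| \qquad (a,b\geq0).
\]
It is positive and symmetric. In each argument it is translation invariant, monotone under inclusion, and linear for Minkowski combinations. If $P$ is a convex polygon with outer unit normals $u_i$ and side lengths $\ell_i$, then
\begin{equation}\label{eq: mixed}
V(P,B)=\frac12\sum_i \ell_i\,h_B(u_i), \qquad \text{where } h_B(u)=\max_{x\in B}\langle x,u\rangle .
\end{equation}
Minkowski's inequality states that
\begin{equation}\label{eq: Mink}
V(A,B)^2\geq|A|\,|B|.
\end{equation}
These facts can be found in \cite[Chapters 5 and 7]{Schneider}.

We need three further classical results.

\begin{prop}[{Rogers \cite[Theorem 1.9]{Rogers}}]\label{prop: periodic}
The number $\vartheta_T(K)$ is the infimum of the densities of the coverings $K+X$ in which $X$ is periodic, that is, a finite union of cosets of a lattice.
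\end{prop}

\begin{prop}[Sas \cite{Sas}, Dowker \cite{Dowker}]\label{prop: Sas}
If $S$ is a centrally symmetric convex disc, then $s_6(S)\geq\frac{\sqrt{27}}{2\pi}|S|$.
\end{prop}

\begin{prop}[Fejes T\'oth \cite{FT}, Bambah--Rogers \cite{BR}]\label{prop: cells}
Suppose a square $R$ is covered by finitely many translates of a strictly convex disc. Then $R$ can be dissected into convex polygons, each contained in one of the translates, with distinct polygons assigned to distinct translates.
\end{prop}

Proposition \ref{prop: cells} is a special case of the dissection lemma for non-crossing discs; see also \cite[Chapter 3]{PA}. That lemma applies because the boundaries of two distinct translates of a strictly convex disc meet in at most two points.

We will use the following approximation. Place the origin in the interior of $K$. For every $\vre>0$ there is a strictly convex disc $K'$ with $K\subset K'\subset(1+\vre)K$. There is also such a $K'$ which is a polygon with no two sides parallel. In either case $s(K')\leq(1+\vre)^2s(K)$, and $K'+X$ is a covering whenever $K+X$ is.

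Call a finite family of convex polygons {\em balanced} if, for every unit vector $u$, the sides with outer normal $u$ have the same total length as the sides with outer normal $-u$. The polygons in a dissection of a square form a balanced family. Indeed, each interior segment borders two polygons with opposite normals, and the sides of the square come in opposite pairs. Convex polygons which glue to a translation surface also form a balanced family.

\begin{prop}\label{prop: flip}
If $P_1,\ldots,P_N$ is balanced and $L$ is a convex disc, then
\[
\sum_jV(P_j,-L)=\sum_jV(P_j,L).
\]
\end{prop}

\begin{proof}
Apply \eqref{eq: mixed} and the identity $h_{-L}(u)=h_L(-u)$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

\subsection{A product inequality}

\begin{prop}\label{prop: product}
For any convex discs $P$ and $L$,
\[
|P|\,|L-L|\ \leq\ 4\,V(P,L)\,V(P,-L).
\]
\end{prop}

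\begin{proof}
Put $a=V(P,-L)$, $b=V(P,L)$ and $M=aL+b(-L)$. Then $V(P,M)=2ab$, and
\[
|M|=(a^2+b^2)|L|+2ab\,V(L,-L)\geq ab\bigl(2|L|+2V(L,-L)\bigr)=ab\,|L-L|.
\]
By \eqref{eq: Mink}, $4a^2b^2\geq ab\,|P|\,|L-L|$. Divide by $ab$.
\end{proof}

\subsection{Half of the symmetric kernel}

\begin{prop}\label{prop: half}
Let $K$ be a convex polygon with no two sides parallel. Then there is a convex polygon $L$ such that
\[
|L-L|=4s(K) \qquad\text{and}\qquad V(K,L)=s(K).
\]
\end{prop}

\begin{proof}
The largest subset of $K$ which is symmetric about $t/2$ is $K\cap(t-K)$. Let $f(t)$ be its area, so that $s(K)=\max f$. After translating $K$ we may assume that the maximum is attained at $t=0$. Put $S=K\cap(-K)$.

Write $K=\{x:\langle x,u_i\rangle\leq h_i,\ 1\leq i\leq n\}$, where the $u_i$ are the outer unit normals. Then $K\cap(t-K)$ is defined by
\[
\langle x,u_i\rangle\leq h_i,\qquad \langle x,-u_i\rangle\leq h_i-\langle t,u_i\rangle \qquad (1\leq i\leq n).
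\]
Let $\ell_i\geq0$ be the length of the side of $S$ with outer normal $u_i$, with $\ell_i=0$ if there is no such side. By symmetry, the side with normal $-u_i$ has the same length.

The $2n$ vectors $\pm u_i$ are distinct and $S$ has nonempty interior. Hence the area is a differentiable function of the $2n$ right hand sides near $t=0$, and its partial derivatives are the side lengths. Therefore
\[
0=\nabla f(0)=-\sum_i\ell_iu_i .
\]
The $\ell_i$ are not all zero. Since no two of the $u_i$ are parallel, at least three of the $\ell_i$ are positive. So there is a convex polygon $L$ with a side of length $2\ell_i$ and outer normal $u_i$ for each $i$ with $\ell_i>0$, and with no other sides.

The polygon $L-L$ has sides of length $2\ell_i$ with normals $\pm u_i$. Thus it is a translate of $2S$, which gives the first equality. For the second, \eqref{eq: mixed} gives
\[
V(K,L)=\sum_i\ell_ih_i=\frac12\sum_i\ell_i\bigl(h_S(u_i)+h_S(-u_i)\bigr)=|S|,
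\]
because $h_S(\pm u_i)=h_i$ whenever $\ell_i>0$.
\end{proof}

\subsection{Summing over the cells}

\begin{prop}\label{prop: balanced}
Let $K$ be a convex disc. Let $P_1,\ldots,P_N$ be a balanced family of convex polygons, each contained in a translate of $K$. Then
\[
\sum_j|P_j|\leq N\,s(K).
\]
\end{prop}

\begin{proof}
By the approximation in \S\ref{sec: general}, we may assume that $K$ is a polygon with no two sides parallel. Let $L$ be given by Proposition \ref{prop: half}. By monotonicity,
\begin{equation}\label{eq: one cell}
V(P_j,L)\leq V(K,L)=s(K).
\end{equation}
Since $|L-L|=4s(K)$, Proposition \ref{prop: product} and \eqref{eq: one cell} give
\[
|P_j|\leq\frac{V(P_j,L)\,V(P_j,-L)}{s(K)}\leq V(P_j,-L).
\]
Now sum over $j$, apply Proposition \ref{prop: flip}, and use \eqref{eq: one cell} once more:
\[
\sum_j|P_j|\leq\sum_jV(P_j,-L)=\sum_jV(P_j,L)\leq N\,s(K). \qedhere
\]
\end{proof}

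\begin{remark}
The constant $s(K)$ in Proposition \ref{prop: balanced} is optimal for every $K$. A single centrally symmetric polygon is a balanced family, and such polygons approximate the symmetric kernel from inside.
\end{remark}

\begin{proof}[Deduction of Theorem \ref{thm: main}]
Let $K+X$ be a covering, where $X$ is periodic with $d$ points per unit area. Its density is $d|K|$. Choose a strictly convex disc $K'$ with $K\subset K'\subset(1+\vre)K$.

A square of side $r$ meets $dr^2+O(r)$ of the discs $K'+x$, $x\in X$. Dissect it using Proposition \ref{prop: cells}. The resulting polygons form a balanced family, so Proposition \ref{prop: balanced} yields
\[
r^2\leq\bigl(dr^2+O(r)\bigr)(1+\vre)^2s(K).
\]
Letting $r\to\infty$ and then $\vre\to0$ gives $d\,s(K)\geq1$. The first inequality of the theorem now follows from Proposition \ref{prop: periodic}.

For the second, let $S$ be the symmetric kernel. Since $S$ is centrally symmetric, $V(S,-K)=V(S,K)\leq|K|$. Proposition \ref{prop: product} then gives $s(K)\,|K-K|\leq4|K|^2$.
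\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: factor}]
Proposition \ref{prop: Sas}, applied to the symmetric kernel, gives $s_6(K)\geq\frac{\sqrt{27}}{2\pi}s(K)$. If the kernel has at most six sides, then $s_6(K)=s(K)$. Both assertions follow from \eqref{eq: Fary} and Theorem \ref{thm: main}.
\end{proof}

\section{Some examples}\label{sec: examples}

For polygons with at most six sides, the hexagon bound of Fejes T\'oth says only that $\vartheta_T\geq1$. We record what Theorem \ref{thm: main} gives for two families which include such polygons.

\begin{prop}
If the sides of a convex polygon $K$ have at most three directions, then $\vartheta_T(K)=\vartheta_L(K)=|K|/s(K)$. In particular, this holds for every convex hexagon whose opposite sides are parallel.
\end{prop}

\begin{proof}
The sides of $K\cap(t-K)$ are parallel to sides of $K$. So the symmetric kernel has at most six sides, and $s_6(K)=s(K)$.
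\end{proof}

\begin{prop}
If $K$ is a regular $n$-gon with $n$ odd, then
\[
\vartheta_T(K)\geq\frac{1}{1-\tan^2(\pi/2n)}.
\]
This equals $3/2$ for the triangle and $\sqrt5/2$ for the regular pentagon.
\end{prop}

\begin{proof}
Center $K$ at the origin. By the Brunn--Minkowski inequality, the function $t\mapsto|K\cap(t-K)|^{1/2}$ is concave on its support. It is invariant under rotation by $2\pi/n$, so it attains its maximum at $t=0$. The set $K\cap(-K)$ is a regular $2n$-gon with the same inradius as $K$. Therefore
\[
\frac{|K|}{s(K)}=\frac{n\tan(\pi/n)}{2n\tan(\pi/2n)}=\frac{1}{1-\tan^2(\pi/2n)}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm: double}}\label{sec: double}

\subsection{Pairs of triangles}
We use the tiles that Kuperberg \cite{Kup} used to construct thin coverings. A {\em $p$-hexagon} is the union of a parallelogram and two triangles erected outward on a pair of its opposite sides. We allow the pieces to degenerate. Let $p(K)$ be the largest area of a $p$-hexagon contained in $K$.

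Let $e$ be the vector of the two sides carrying the triangles. The translates of the $p$-hexagon by $\Z e$ tile a band bounded by two zigzags. Each zigzag is symmetric about the midpoint of any of its segments. Reflecting the band repeatedly in such midpoints tiles the plane, and the tiles form a double lattice arrangement. Hence
\begin{equation}\label{eq: p}
\vartheta_{L^*}(K)\leq\frac{|K|}{p(K)}.
\end{equation}

Write $e\wedge f$ for the determinant of two vectors. For $e\in K-K$ define
\[
m(e)=\max\left\{\tfrac12\,e\wedge f\ :\ y,\ y+e,\ y+f\in K \text{ for some } y\right\}.
\]
Suppose an oriented triangle in $K$ has consecutive edge vectors $e_1,e_2,e_3$ and signed area $\alpha$. Then $\alpha\leq m(e_i)$ for each $i$, so
\begin{equation}\label{eq: triangle}
3\alpha\leq m(e_1)+m(e_2)+m(e_3).
\end{equation}

\begin{prop}\label{prop: pair}
For every $e\in K-K$ we have $m(e)+m(-e)\leq p(K)$.
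\end{prop}

\begin{proof}
We may assume that $e=(\ell,0)$ with $\ell>0$. Let $y_0$ and $y_3$ be the least and greatest heights of points of $K$. Let $y_1$ and $y_2$ be the least and greatest heights of horizontal segments of length $\ell$ in $K$. Then $m(e)=\ell(y_3-y_1)/2$ and $m(-e)=\ell(y_2-y_0)/2$. Their sum is
\[
\ell(y_2-y_1)+\tfrac12\ell(y_3-y_2)+\tfrac12\ell(y_1-y_0).
\]
The first term is the area of the parallelogram spanned by two such segments at heights $y_1$ and $y_2$. The other terms are the areas of the triangles joining its top to a highest point of $K$, and its bottom to a lowest point. The three pieces form a $p$-hexagon in $K$.
\end{proof}

\subsection{The dual triangulation}
By \eqref{eq: p}, Theorem \ref{thm: double} follows from the next statement. Since $p(K)$ is at most the largest area of a hexagon in $K$, it also contains the bound of Fejes T\'oth.

\begin{prop}
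For every convex disc $K$ we have $\vartheta_T(K)\geq|K|/p(K)$.
\end{prop}

\begin{proof}
The function $p$ is monotone and homogeneous of degree two, so as before we may assume that $K$ is strictly convex. Let $K+X$ be a covering, where $X$ is periodic with $d$ points per unit area. We must show that $d\,p(K)\geq1$. Implicit constants below depend on $K$ and $X$.

Dissect a square $R$ of side $r$ into convex cells $P_j\subset K+x_j$, $1\leq j\leq N$, where $N\leq dr^2+O(r)$. Regard the dissection as a connected plane graph. Its vertices are the corners of $R$, the points of $\partial R$ in at least two cells, and the interior points in at least three cells. Each cell meets a bounded number of others, and two cells share at most one edge. So only $O(r)$ edges have an endpoint on $\partial R$.

Let $v$ be an interior vertex, and let $j_1,\ldots,j_k$ be the cells around it in counterclockwise order. Associate with $v$ the $k-2$ oriented triangles
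\[
(x_{j_1},x_{j_i},x_{j_{i+1}}),\qquad 2\leq i\leq k-1 .
\]
They may overlap or be negatively oriented, and we use only their signed areas. Let $T$ be the total number of these triangles and let $A$ be the sum of their signed areas. By Euler's formula, the sum of $\deg v-2$ over all vertices is $2N-2$. All its terms are nonnegative, so $T\leq2N$.

We claim that
\begin{equation}\label{eq: total}
A=r^2+O(r).
\end{equation}
The triangles at $v$ contribute $\frac12\sum_i x_{j_i}\wedge x_{j_{i+1}}$, with indices taken mod $k$. This sum has one term for each edge at $v$. An edge with both endpoints in the interior contributes two terms, which cancel.

Now travel counterclockwise just inside $\partial R$, and let $z_1,\ldots,z_b$ be the points $x_j$ of the cells visited, in order. Then $b=O(r)$. An edge with exactly one endpoint on $\partial R$ is crossed once, in the same sense as at its interior endpoint. An edge through the interior with both endpoints on $\partial R$ is crossed twice, in opposite senses. Hence
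\[
A=\frac12\sum_i z_i\wedge z_{i+1}.
\]
Let $y_i\in\partial R$ be the vertex at which the $i$th of these cells is entered, and put $c_i=z_i-y_i$. The vectors $c_i$ and $y_{i+1}-y_i$ are bounded. Therefore
\[
\sum_i\bigl(z_i\wedge z_{i+1}-y_i\wedge y_{i+1}\bigr)
=\sum_i\bigl(c_i\wedge(y_{i+1}-y_{i-1})+c_i\wedge c_{i+1}\bigr)=O(r).
\]
The polygon with vertices $y_i$ has area $r^2+O(1)$, and \eqref{eq: total} follows.

The map $x\mapsto v-x$ sends each triangle at $v$ into $K$ and preserves signed area. So \eqref{eq: triangle} applies to its image. Apart from $O(r)$ exceptions, the $3T$ edge vectors of these images fall into pairs $e,-e$. Indeed, a diagonal of the fan at $v$ occurs in two consecutive triangles, and the vector associated with an edge of the dissection occurs at both its endpoints when these are interior. The function $m$ is bounded. Summing \eqref{eq: triangle} and using Proposition \ref{prop: pair}, we obtain
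\[
3A\leq\frac{3T}{2}\,p(K)+O(r)\leq3N\,p(K)+O(r).
\]
By \eqref{eq: total}, $r^2\leq d\,p(K)\,r^2+O(r)$. Let $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm: six}}\label{sec: six}

\subsection{Every cell has six sides}
Replace each cell of the tiling by a regular hexagon of side one. This produces a complete simply connected flat surface, so the tiling is combinatorially isomorphic to the regular honeycomb. The group of periods acts on the honeycomb by orientation-preserving isometries of infinite order, hence by translations. We may therefore index the cells as $P_n$, where $n$ ranges over the lattice $\Lambda$ of centers of the honeycomb. The periods correspond to a sublattice $\Gamma$ of finite index. Let $B$ be the linear map sending each element of $\Gamma$ to the corresponding period.

Choose points $x_n$ with $P_n\subset K+x_n$, in such a way that $x_n-Bn$ is $\Gamma$-periodic. Put $\zeta=e^{i\pi/3}$. For $k\in\Z/6\Z$, let $v_k(n)$ be the vertex of $P_n$ corresponding to the vertex $n+\zeta^k$ of the honeycomb. The vectors $\epsilon_k=\zeta^k-\zeta^{k+2}$ lie in $\Lambda$, and
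\[
v_k(n)=v_{k+2}(n+\epsilon_k),\qquad \epsilon_{k+3}=-\epsilon_k .
\]
Since $\epsilon_0,\epsilon_2$ is a basis of $\Lambda$, the mean area of a cell is $|B\epsilon_0\wedge B\epsilon_2|$.

Let $w_k$ be the average of $v_k(n)-x_n$ over $n\in\Lambda/\Gamma$. By convexity, $w_k\in K$. The difference $w_k-w_{k+2}$ is the average of $x_{n+\epsilon_k}-x_n$, so
\[
w_k-w_{k+2}=B\epsilon_k .
\]
It follows that $w_k+w_{k+3}$ does not depend on $k$. After moving the origin we have $w_{k+3}=-w_k$. The convex hull of the $w_k$ is thus a centrally symmetric polygon in $K$ with at most six sides. It contains the star-shaped hexagon obtained by joining the six points in angular order. The area of that hexagon is
\[
|w_0\wedge w_2|+|w_2\wedge w_4|+|w_4\wedge w_0|\ \geq\ |(w_0-w_2)\wedge(w_2-w_4)|=|B\epsilon_0\wedge B\epsilon_2| .
\]
This proves (i). \qed

\subsection{Six sides on average}
Let $O$ be the octagon with four {\em corners} $(\pm1,\pm1)$ and four {\em tips} $(\pm\frac54,0)$, $(0,\pm\frac54)$. Its area is $5$.

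\begin{prop}\label{prop: triangles}
The largest area of a triangle in $O$ is $9/4$. It is attained by exactly four triangles, each spanned by a tip and the two corners farthest from it.
\end{prop}

\begin{proof}
First consider triangles spanned by vertices of $O$. With $0$, $1$, $2$ or $3$ tips among the vertices, the largest areas are respectively
\[
2,\qquad \frac94,\qquad \frac{65}{32},\qquad \frac{25}{16}.
\]
The value $9/4$ occurs only for the four triangles described. No two of these share two vertices.

Signed area is affine in each vertex separately. Write the vertices of an arbitrary triangle in $O$ as convex combinations of vertices of $O$, and expand. This shows that its area is at most $9/4$, with equality only if every triangle in the expansion has area $9/4$. If one of the convex combinations were nontrivial, two distinct triangles in the expansion would share two vertices. So there are no further cases of equality.
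\end{proof}

Put $q=(1,1)$ and $w=(\frac14,1)$. For $0<\eta<1$, let $K_\eta$ be the convex hull of $O$ and $q+\eta w$. The point $(1,-1)+\eta w$ lies on the side of $O$ joining $(1,-1)$ to $(\frac54,0)$. Hence $K_\eta$ contains the parallelogram with vertices $(-1,\pm1)$ and $(1,\pm1)+\eta w$, whose area is $4+\eta/2$. It also contains $O$. Therefore
\begin{equation}\label{eq: gain}
s_4(K_\eta)+s_8(K_\eta)\geq9+\frac{\eta}{2}.
\end{equation}

\begin{prop}\label{prop: no gain}
As $\eta\to0$ we have $s_6(K_\eta)\leq\frac92+o(\eta)$.
\end{prop}

\begin{proof}
The two sets of alternate vertices of a centrally symmetric hexagon span triangles which are point reflections of each other. Each has half the area of the hexagon. This remains true for a parallelogram, viewed as a hexagon with two repeated vertices. Let $\Delta_\eta,\Delta'_\eta$ be these triangles for a hexagon attaining $s_6(K_\eta)$. Removing two opposite tips from $O$ shows that $s_6(K_\eta)\geq9/2$.

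It suffices to prove the estimate along sequences $\eta\to0$ for which both triangles converge. Their limits lie in $O$ and have area at least $9/4$, so they are among the triangles of Proposition \ref{prop: triangles}. They are point reflections of each other, so they use opposite tips and have no common vertex. We may thus assume that $q$ is not a vertex of the limit of $\Delta_\eta$.

Write a vertex of $\Delta_\eta$ as
\[
(1-\lambda)y+\lambda(q+\eta w),\qquad y\in O,\quad 0\leq\lambda\leq1 .
\]
It converges to an extreme point of $O$ other than $q$, which forces $\lambda\to0$. Its distance from the point $(1-\lambda)y+\lambda q$ of $O$ is $\lambda\eta\|w\|=o(\eta)$. Thus all three vertices of $\Delta_\eta$ are within $o(\eta)$ of $O$, and $|\Delta_\eta|\leq9/4+o(\eta)$.
\end{proof}

Assertion (ii) follows from \eqref{eq: gain} and Proposition \ref{prop: no gain}, with $K=K_\eta$ for small $\eta$. \qed

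\section{What remains of the conjecture}

Dowker \cite{Dowker} proved that the largest area of an $n$-gon in a convex disc is a concave function of $n$. This is the step by which Fejes T\'oth passes from six sides on average to hexagons. Theorem \ref{thm: six}(ii) shows that $k\mapsto s_{2k}(K)$ need not be concave.

The parallelogram and the octagon in that example form a balanced family with six sides on average, and their mean area exceeds $s_6(K)$. So one cannot replace $s(K)$ by $s_6(K)$ in Proposition \ref{prop: balanced}, even after adding the bound on the number of sides that Euler's formula provides.

The example does not disprove \eqref{eq: conj}, because gluing opposite sides of the octagon gives a surface of genus two, which does not come from a dissection of the plane. A proof of the conjecture must use more about planarity than the matching of sides and their average number, as the proof of Theorem \ref{thm: six}(i) does. On the other hand, by that theorem, a periodic counterexample cannot have a periodic dissection with the combinatorics of the honeycomb.

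\end{document}
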